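# Thresholded Birkhoff Relaxation: Diagonal Dominance and Exact Alignment of Noisy Gaussian Graphs Beyond the $n^{-1/2}$ Transition

Claude

*Autonomous unpublished manuscript*

**Abstract**

In this paper we analyze the standard convex relaxation of graph alignment, which minimizes $\|AX-XB\|_F$ over doubly stochastic matrices. The inputs are an $n\times n$ Gaussian Wigner matrix and a relabeled copy with noise level $\sigma$. The minimizer is known to move away from the hidden permutation at $\sigma\approx n^{-1/2}$. Experiments suggest that rounding it still succeeds at larger noise, but no guarantee above this transition was known, and diagonal dominance of the minimizer has been posed as an open problem. We prove diagonal dominance for all $\sigma\le n^{-1/4}/\operatorname{polylog}n$. In this range, thresholding the minimizer recovers every vertex correctly. Above the transition we show that, up to logarithms, the minimizer equals $(\sigma^2n)^{-1}$ times the permutation matrix plus a remainder whose rows have norm at most $n^{-1/2}$. The same results hold for the relaxation to the simplex. The proof compares the minimizer with auxiliary minimizers that are independent of part of the data. It rests on a uniform description of the entries of matrices that almost commute with a Gaussian Wigner matrix.

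## 1 Introduction

Aligning the vertices of two similar weighted graphs is a basic task in network analysis and shape matching [2, 3]. We consider it in the *Correlated Wigner Model*:

$$B=\Pi^T(A+\sigma Z)\Pi. \tag{1}$$

Here $\Pi$ is an unknown $n\times n$ permutation matrix, and $A,Z$ are independent GOE matrices. That is, they are symmetric, with independent $\mathcal N(0,1/n)$ entries above the diagonal and $\mathcal N(0,2/n)$ entries on it. The goal is to recover $\Pi$ from $A$ and $B$.

Maximum likelihood minimizes $\|AX-XB\|_F$ over permutation matrices, which is a quadratic assignment problem. The *Birkhoff relaxation* replaces the permutation matrices by their convex hull:

$$\hat X\in\arg\min\{\|AX-XB\|_F:\ X\ge0,\ X\mathbf 1=X^T\mathbf 1=\mathbf 1\}. \tag{2}$$

One line of research asks how much noise can be tolerated by any method [8, 9], or by efficient algorithms designed for the model [4, 10, 11]. A second line asks why the general-purpose program (2) works [5, 6, 7]. This paper belongs to the second line.

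Existing guarantees for (2) show that $\hat X$ is close to $\Pi$. This stops being true near $\sigma=n^{-1/2}$. Rounding, however, only requires *diagonal dominance*: in each row, the entry selected by $\Pi$ should be the largest. Fan, Mao, Wu and Xu [4] proved this for a regularized program without the constraint $X\ge0$, and left the analysis of (2) open. Massoulié, Varma, Vassaux and Waldspurger [7] single out diagonal dominance for (2) as an important open problem. We prove it for noise up to $n^{-1/4}$, within logarithmic factors.

Section 1.1 fixes notation and Section 1.2 compares our results with earlier work. Section 2 describes the algorithm. Section 3 states the main results, and Section 4 proves the two estimates behind them. Section 5 treats the simplex relaxation. The random matrix inequality used throughout is proved in the Appendix (Section 6).

### 1.1 Notation

From now on $\|\cdot\|$ is the Euclidean norm of a vector or the Frobenius norm of a matrix. We write $\|\cdot\|_{op}$ for the operator norm and $\|\cdot\|_\infty$ for the largest absolute entry. The positive and negative parts of a vector $u$ are $u^+$ and $u^-$. We put $J=\mathbf 1\mathbf 1^T$ and $[A,D]=AD-DA$. The traceless part of an $n\times n$ matrix $D$ is $D^\circ=D-(\operatorname{tr}D/n)I$.

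Relabeling the columns of $X$ preserves (2), so in the proofs we take $\Pi=I$. We set

$$LD=AD-DB,\qquad Y=n\hat X,\qquad R=LY,\qquad t=\operatorname{tr}Y/n.$$

For $\sigma>0$ the spectra of $A$ and $B$ are almost surely disjoint. Then $L$ is invertible and the minimizer is unique. For $\sigma=0$ our statements apply to every minimizer.

The letter $C$ denotes absolute constants, and $n$ is large. We write $f\lesssim g$ if $f\le(\log n)^Cg$. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(n^{-k})$ for every fixed $k$, uniformly in the stated range of $\sigma$.

We use standard Gaussian concentration and singular value bounds [16], together with two facts about the GOE.

- Its eigenvector matrix is Haar distributed and independent of its eigenvalues.
- W.o.p. its operator norm is at most 3, and its empirical spectral distribution function is uniformly within $n^{-1/2}$ of the semicircle law [15]. Hence, for $w=(\log n)^{-c}$ with $c$ fixed, every interval of length $w$ contains at most $wn$ eigenvalues.

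### 1.2 Overview of Related Work & Main Contributions

Araya and Tyagi [5] showed that $\hat X=\Pi$ with high probability when $\sigma=0$. Varma, Waldspurger and Massoulié [6] showed that $\|\hat X-\Pi\|^2$ is $o(n)$ for $\sigma=n^{-1-\delta}$ and $\Omega(n)$ for $\sigma=n^{-1/2+\delta}$. The strongest positive result we know of is the following.

**Theorem 1.1** ([7]). *If $\sigma=o(n^{-1/2}/\log^4n)$, then with high probability $\|\hat X-\Pi\|^2=O(\sigma n^{3/2}\log^4n)=o(n)$.*

It implies that rounding matches all but $o(n)$ vertices. It implies exact recovery only for $\sigma$ below about $n^{-3/2}$.

Our main contribution, Theorem 3.4, is exact recovery for all $\sigma\le n^{-1/4}/\operatorname{polylog}n$. This includes a polynomial range of noise levels in which $\hat X$ is far from $\Pi$. We also obtain a Frobenius norm guarantee for the simplex relaxation, which answers a second question from [7].

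**Regularized Relaxations and Other Algorithms:** The regularized program of [4] and the degree profile method of [10] succeed for $\sigma$ up to order $1/\log n$. The algorithm of [11] handles constant noise. These tolerances exceed ours, but their proofs give no information about (2). In particular, [4] uses a closed form for the solution, which the constraint $X\ge0$ destroys. That paper also predicts, from an averaged version of (2), a diagonal of order $(\sigma^2n)^{-1}$. Theorem 3.3 confirms this in our range, up to logarithms.

**Thresholded Basis Pursuit:** Our thresholding step follows the work of Saligrama and Zhao [1] on sparse recovery. They solve the noiseless convex program on noisy data, allow small spurious coordinates, and remove them by thresholding. To pass from a Euclidean error bound to coordinate bounds, they use duality to identify the solution with an auxiliary optimizer that is conditionally independent of the Gaussian row under study. We have no such exact identity for (2).

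We use leave-one-out comparisons, as in [12, 13], and a small-ball argument in the spirit of [14]. Spectral bands of $A$, and the projection of $J$ onto them, also appear in [7].

## 2 The Thresholded Birkhoff Relaxation Algorithm

The algorithm, which we call TBR, has no tuning parameter and does not use $\sigma$.

**Step 1:** Solve (2).

**Step 2:** Output the matrix

$$\hat\Pi_{ij}=\begin{cases}1&\text{if }\hat X_{ij}>\frac12\|\hat X\|_\infty,\\0&\text{otherwise.}\end{cases}$$

The analysis has three parts.

**(A) Stability:** The operator $L$ has many very small singular values. We show that a traceless matrix that is almost annihilated by $L$ cannot be nonnegative off the diagonal, and cannot nearly vanish on a sizable set of positions. Duality supplies such a set, on which the minimizer vanishes and nearby solutions must be small.

**(B) Rows:** We compare $Y$ with the solution of the problem with one vertex deleted. This bounds every row of $Y^\circ$ by about $\sqrt n$.

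**(C) Diagonal:** We compare $Y$ with the solution for the same $A$ and fresh noise. This shows that $t$ is about $\sigma^{-2}$.

Thresholding therefore succeeds when $\sigma^{-2}$ is well above $\sqrt n$.

## 3 Birkhoff Polytope Case

We assume $\sigma\le n^{-1/4}$ throughout. We first treat low noise, where a Frobenius bound is enough, and then state the finer estimates needed above it.

### 3.1 Low Noise Recovery Based on a Frobenius Bound

**Theorem 3.1.** *Let $A,Z,Z'$ be independent GOE matrices and fix $c>0$. W.o.p. the following hold simultaneously for all traceless real matrices $D$ and all $p,p'\in\mathbb R$, where $E=[A,D]-pZ-p'Z'$.*

**(A)** *If $D_{ij}\ge0$ for all $i\ne j$, then*
$$\|D\|+\sqrt n(|p|+|p'|)\lesssim\|E\|.$$

**(B)** *For every set $\Omega$ of at least $n^2(\log n)^{-c}$ off-diagonal positions,*
$$\|D\|+\sqrt n(|p|+|p'|)\lesssim\|E\|+\frac1n\sum_{(i,j)\in\Omega}|D_{ij}|.$$
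*The power of the logarithm in (B) depends on $c$.*

*Proof.* See the Appendix. □

For any matrix $D=\tau I+D^\circ$ we have

$$LD=[A,D^\circ]-\sigma\tau Z-\sigma D^\circ Z. \tag{3}$$

The last term has norm at most $3n^{-1/4}\|D^\circ\|$, so it can be absorbed into the left side of either inequality. In particular, (B) gives

$$\|D^\circ\|\lesssim\|LD\|+\frac1n\sum_{(i,j)\in\Omega}|D_{ij}|\qquad\text{for all }D. \tag{4}$$

**Corollary 3.2.** *W.o.p.*

$$\|Y^\circ\|+\sigma\sqrt n\,t\lesssim\|R\|\le C\min(n,\sigma n^{3/2}),\qquad 0\le n-t\le\|Y^\circ\|. \tag{5}$$

*Consequently $\|\hat X-I\|_{op}\lesssim\sigma\sqrt n$ and $\|\hat X-I\|^2\lesssim\sigma^2n^2$.*

*Proof.* The first inequality follows from Theorem 3.1(A) and (3). The second follows by comparing $Y$ with the feasible matrices $J$ and $nI$. The off-diagonal entries of $Y$ sum to $n(n-t)$, so Cauchy–Schwarz gives the last one. Finally, $\hat X-I=Y^\circ/n-(1-t/n)I$ has operator norm at most $2\|Y^\circ\|/n$. □

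In particular, there is an absolute constant $c_1$ such that w.o.p.

$$\|\hat X-I\|_\infty\le\tfrac14\qquad\text{if }\sigma\le n^{-1/2}(\log n)^{-c_1}. \tag{6}$$

### 3.2 Detecting the Diagonal

At larger noise, (5) neither prevents $t$ from vanishing nor prevents $Y^\circ$ from concentrating on a few rows. The next theorem rules out both.

**Theorem 3.3.** *Suppose $n^{-1/2}(\log n)^{-c_1}\le\sigma\le n^{-1/4}$.*

**(A)** *W.o.p. every row and every column of $Y^\circ$ has norm $\lesssim\sqrt n$.*

**(B)** *There is an absolute constant $c_2$ such that, if also $\sigma\le n^{-1/4}(\log n)^{-c_2}$, then w.o.p. $\sigma^{-2}\lesssim t\lesssim\sigma^{-2}$.*

*Proof.* See Section 4. □

*Remark* 3.1. In the range of (B), (5) gives $\|(n/t)\hat X-I\|^2\lesssim\sigma^4n^2$. After rescaling, the minimizer therefore stays within $o(n)$ of the permutation in squared norm almost up to $\sigma=n^{-1/4}$. The transition at $n^{-1/2}$ marks the point where the minimizer begins to shrink.

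### 3.3 Eliminating False Matches

**Theorem 3.4.** *There is an absolute constant $c_0$ with the following property. In the model (1), suppose*
$$0\le\sigma\le n^{-1/4}(\log n)^{-c_0}.$$
*Then w.o.p. there is a number $\theta>0$ such that*
$$\|\hat X-\theta\Pi\|_\infty\le\theta/4. \tag{7}$$
*Thus every entry of $\hat X$ on the support of $\Pi$ exceeds every entry outside it, and TBR returns $\Pi$. Rounding by row maxima or by maximum weight assignment also returns $\Pi$.*

*Proof.* In the range of (6), take $\theta=1$. Otherwise take $\theta=t/n$. For $c_0\ge c_2$, Theorem 3.3 gives
$$\frac{\|\hat X-\theta I\|_\infty}{\theta}=\frac{\|Y^\circ\|_\infty}{t}\lesssim\sigma^2\sqrt n\le(\log n)^{-2c_0}.$$
This proves (7) if $c_0$ is large enough. The threshold in Step 2 then lies in $[3\theta/8,5\theta/8]$. It separates the correct entries, which are at least $3\theta/4$, from the others, which are at most $\theta/4$. □

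*Remark* 3.2. We do not prove diagonal dominance above $n^{-1/4}$, although the experiments reported in [4, 7] suggest that it persists. Near that level the diagonal entries are of order $n^{-1/2}$ up to logarithms, and every row of a doubly stochastic matrix has norm at least $n^{-1/2}$. So Euclidean bounds on rows cannot improve the exponent. We have not optimized the logarithmic factors.

## 4 Proof of Theorem 3.3: Rows and Diagonal of the Minimizer

We first show that many of the constraints $Y_{ij}\ge0$ carry a sizable multiplier. This provides the set $\Omega$ needed in Theorem 3.1(B). We then make the two comparisons described in Section 2.

### 4.1 Dual Characterization

In this subsection we only need $n^{-1/2}(\log n)^{-c}\le\sigma\le n^{-1/4}$ for some fixed $c$. By (5), w.o.p.

$$n\lesssim(n-t)+\sigma\sqrt n\,t\lesssim\|R\|\le Cn. \tag{8}$$

Let $H=AR-RB$, so that $\langle H,D\rangle=\langle R,LD\rangle$ and $\|H\|\le Cn$. The optimality conditions for the quadratic program (2) provide a matrix $\Lambda$ and vectors $u,v$ with

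$$H=\Lambda+u\mathbf 1^T+\mathbf 1v^T,\qquad\Lambda\ge0,\qquad\Lambda_{ij}Y_{ij}=0. \tag{9}$$

Adding a constant to $u$ and subtracting it from $v$, we may assume $\sum_iu_i=\sum_jv_j$.

**Lemma 4.1.** *We have $\sum_iu_i=\|R\|^2/(2n)$. W.o.p. $\|u^+\|\le C\sqrt n$ and $\|u\|_1\le Cn$. The same statements hold for $v$.*

*Proof.* Pairing (9) with $Y$ gives the identity. Average row $i$ of (9). Since $\Lambda\ge0$ and $\sum_jv_j\ge0$, we get $u_i\le n^{-1}\sum_jH_{ij}$. Hence $\|u^+\|\le\|H\|/\sqrt n$. Since $\sum_iu_i\ge0$, we also have $\|u^-\|_1\le\|u^+\|_1\le Cn$. □

**Lemma 4.2.** *W.o.p. there is a symmetric matrix $W$ with $W\mathbf 1=n\mathbf 1$, $\|LW\|\le\|R\|/4$ and $\|W\|_\infty\lesssim1$.*

*Proof.* Cut the real line at the integer multiples of $w$, a negative power of $\log n$ chosen below. Let $P_k$ be the corresponding spectral projections of $A$. Let $Q$ be the orthogonal projection onto the span of the vectors $P_k\mathbf 1$, and put $W=nQ$. Then $Q\mathbf 1=\mathbf 1$, and w.o.p. $Q$ has rank at most $8/w$.

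The matrix $Q$ commutes with every $P_k$, and $A$ is within $w$ in operator norm of a linear combination of the $P_k$. Therefore
$$\|LW\|\le n(2w+3\sigma)\|Q\|\le Cn(\sqrt w+\sigma/\sqrt w).$$
By (8), a suitable choice of $w$ makes this at most $\|R\|/4$.

The law of $A$ is invariant under rotations fixing $\mathbf 1$. So, given its rank, $Q-J/n$ is a uniformly random projection inside $\mathbf 1^\perp$. Hence w.o.p. $\|Q\|_\infty=\max_iQ_{ii}\le C\log^2n/(wn)$. □

**Lemma 4.3.** *W.o.p. there is a set $\Omega$ of off-diagonal positions such that $|\Omega|\gtrsim n^2$ and $\Lambda_{ij}\gtrsim1$ on $\Omega$. In particular, $Y$ vanishes on $\Omega$.*

*Proof.* Let $\kappa\ge1$ be a power of $\log n$ chosen below. Call row $i$ bad if $u_i<-\kappa$, and column $j$ bad if $v_j<-\kappa$. By Lemma 4.1 there are at most $Cn/\kappa$ of each. Obtain $\tilde u,\tilde v$ by setting the bad coordinates to zero, and let
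$$\tilde\Lambda=H-\tilde u\mathbf 1^T-\mathbf 1\tilde v^T.$$
We have $\|\tilde u\|^2\le\|u^+\|^2+\kappa\|u^-\|_1\le C\kappa n$, and likewise for $\tilde v$. Thus $\|\tilde\Lambda\|^2\le C\kappa n^2$.

Since $\tilde u\ge u$ and $\tilde v\ge v$, Lemmas 4.1 and 4.2 give
$$\langle W,\tilde\Lambda\rangle=\langle LW,R\rangle-n\sum_i(\tilde u_i+\tilde v_i)\le-\tfrac34\|R\|^2.$$
If there are $N$ bad rows, the sum of $|\tilde\Lambda_{ij}|$ over them is at most
$$\sqrt{nN}\,\|H\|+N\|v\|_1\le Cn^2/\sqrt\kappa.$$
The same bound holds for the bad columns. By (8) we can choose $\kappa$ so that all these positions contribute at most $\|R\|^2/4$ in absolute value to $\langle W,\tilde\Lambda\rangle$.

On the remaining positions $\tilde\Lambda=\Lambda\ge0$. Their sum is therefore at least $\lambda n^2$, where
$$\lambda=\frac{\|R\|^2}{2n^2\|W\|_\infty}\gtrsim1.$$
Entries below $\lambda/2$ contribute at most $\lambda n^2/2$. By Cauchy–Schwarz, at least $\lambda^2n^2/(C\kappa)$ entries are $\lambda/2$ or larger. Discard the at most $n$ that lie on the diagonal. □

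### 4.2 Deleting a Vertex: Proof of Theorem 3.3(A)

By symmetry and a union bound, it suffices to treat the last row and column. Write

$$A=\begin{bmatrix}A_0&a\\a^T&\alpha\end{bmatrix},\qquad B=\begin{bmatrix}B_0&b\\b^T&\beta\end{bmatrix},\qquad Y=\begin{bmatrix}Y_0&x\\y^T&d\end{bmatrix}.$$

**The auxiliary solution.** Solve (2) for $(A_0,B_0)$ and multiply the solution by $n$. Let $t_0\in[0,n]$ be the average diagonal entry of the result. By continuity there is $\xi\in[0,n/(n-1)]$ with
$$n-(n-1)\xi=(1-\xi/n)t_0.$$
Multiply the matrix further by $1-\xi/n$ and call it $Y_*$. Its row and column sums equal $n-\xi$, and its average diagonal entry is $t_*=n-(n-1)\xi$. Hence

$$\tilde Y=\begin{bmatrix}Y_*&\xi\mathbf 1\\\xi\mathbf 1^T&t_*\end{bmatrix}$$

is feasible for the problem solved by $Y$. Put $R_*=A_0Y_*-Y_*B_0$ and $Y_*^\circ=Y_*-t_*I$.

Up to scalar factors in $[1/2,2]$, this is our original problem in dimension $n-1$. So (5) and Section 4.1 apply to it. Denote its multipliers by $\Lambda_*,u_*,v_*$, and the set from Lemma 4.3 by $\Omega_*$. In particular, w.o.p.
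$$\|R_*\|\le Cn,\qquad\|Y_*^\circ\|\lesssim n,\qquad\sigma t_*\lesssim\sqrt n.$$
The matrices $Y_*$ and $R_*$ are independent of $(a,b)$. Gaussian concentration therefore gives, w.o.p.,

$$\|R_*^Ta\|+\|R_*b\|+\|(Y_*^\circ)^Ta\|+\|Y_*^\circ b\|\lesssim\sqrt n. \tag{10}$$

**Upper bound on the optimal value.** Let $\bar R$ be $R_*$ padded with a zero last row and column. The four blocks of $L\tilde Y-\bar R$ are

$$\begin{bmatrix}\xi(a\mathbf 1^T-\mathbf 1b^T)&\xi(A_0-\beta I)\mathbf 1+t_*(a-b)-Y_*^\circ b\\[2pt] \xi\mathbf 1^T(\alpha I-B_0)+t_*(a-b)^T+a^TY_*^\circ&\xi(a-b)^T\mathbf 1+t_*(\alpha-\beta)\end{bmatrix}.$$

Both $\|a-b\|$ and $|\alpha-\beta|$ are at most $3\sigma$. So (10) yields

$$\|L\tilde Y-\bar R\|\lesssim\sqrt n. \tag{11}$$

It also gives $|\langle\bar R,L\tilde Y-\bar R\rangle|=\xi|a^TR_*\mathbf 1-\mathbf 1^TR_*b|\lesssim n$. By optimality of $Y$,

$$\|R\|^2-\|R_*\|^2\le\|L\tilde Y\|^2-\|\bar R\|^2\lesssim n. \tag{12}$$

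**Lower bound on the optimal value.** The upper left block of $R$ is $A_0Y_0-Y_0B_0+ay^T-xb^T$. Applying (9) to the auxiliary problem gives

$$\langle\bar R,R-\bar R\rangle=\langle\Lambda_*,Y_0\rangle+T+a^TR_*y-x^TR_*b,$$

where $T=u_*^T(Y_0-Y_*)\mathbf 1+\mathbf 1^T(Y_0-Y_*)v_*$.

Put $\rho=\|x\|+\|y\|+\sqrt n$. The row sums of $Y_0-Y_*$ form the vector $\xi\mathbf 1-x$, and its column sums form $\xi\mathbf 1-y$. Since $x,y\ge0$, Lemma 4.1 gives

$$-T\le\|u_*^+\|\|x\|+\|v_*^+\|\|y\|\lesssim\sqrt n\,\rho. \tag{13}$$

Now expand $\|R\|^2-\|\bar R\|^2=\|R-\bar R\|^2+2\langle\bar R,R-\bar R\rangle$. By (10), (12) and (13),

$$\|R-\bar R\|^2+\langle\Lambda_*,Y_0\rangle\lesssim\sqrt n\,\rho. \tag{14}$$

**Conclusion.** Let $D=Y-\tilde Y$. By (11) and (14), $\|LD\|\lesssim(\sqrt n\,\rho)^{1/2}$. On $\Omega_*$ we have $\tilde Y=0$ and $\Lambda_*\gtrsim1$, so
$$\sum_{(i,j)\in\Omega_*}|D_{ij}|\lesssim\langle\Lambda_*,Y_0\rangle\lesssim\sqrt n\,\rho.$$
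Inequality (4) now gives

$$\|D^\circ\|\lesssim(\sqrt n\,\rho)^{1/2}+\rho/\sqrt n.$$

The vectors $x-\xi\mathbf 1$ and $y-\xi\mathbf 1$ are off-diagonal blocks of $D^\circ$, so $\rho\le2\|D^\circ\|+C\sqrt n$. Together these inequalities imply $\rho\lesssim\sqrt n$, and then $\|D^\circ\|\lesssim\sqrt n$.

The average diagonal entry of $\tilde Y$ is $t_*$. So the last row and column of $\tilde Y^\circ$ both equal $(\xi,\dots,\xi,0)$. The claim follows from $Y^\circ=\tilde Y^\circ+D^\circ$. □

### 4.3 Resampling the Noise: Proof of Theorem 3.3(B)

Let $Z'$ be an independent copy of $Z$. Primes will refer to the problem with data $(A,A+\sigma Z')$. The two solutions are independent and identically distributed given $A$. Since $R$ is independent of $Z'$, and $R'$ is independent of $Z$, (8) gives w.o.p.

$$|\langle R,Z'\rangle|+|\langle R',Z\rangle|\lesssim\sqrt n. \tag{15}$$

We measure the distance between the solutions by
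$$\Gamma^2=\|R-R'\|^2+\langle\Lambda,Y'\rangle+\langle\Lambda',Y\rangle.$$
All three terms are nonnegative.

**An identity for $\Gamma$.** Put $\Delta=Z'-Z$. Since $LY'=R'+\sigma Y'\Delta$, (9) gives
$$\langle\Lambda,Y'\rangle=\langle R,L(Y'-Y)\rangle=\langle R,R'-R\rangle+\sigma\langle R,Y'\Delta\rangle.$$
Adding the corresponding equation for $\langle\Lambda',Y\rangle$ yields

$$\Gamma^2=\sigma\langle R,Y'\Delta\rangle-\sigma\langle R',Y\Delta\rangle. \tag{16}$$

By (5), both $\sigma\|Y\Delta\|$ and $\sigma\|Y'\Delta\|$ are $\lesssim n$. Thus $\Gamma\lesssim n$.

Let $D=Y^\circ-Y'^\circ$. By (3),
$$[A,D]-\sigma tZ+\sigma t'Z'=R-R'+\sigma(Y^\circ Z-Y'^\circ Z').$$
The right side has norm $\lesssim\Gamma+\sigma n$. On the set $\Omega'$ from Lemma 4.3 we have $D=Y$, so
$$\sum_{(i,j)\in\Omega'}|D_{ij}|\lesssim\Gamma^2\lesssim n\Gamma.$$
Theorem 3.1(B) therefore gives

$$\|D\|+\sigma\sqrt n\,(t+t')\lesssim\Gamma+\sigma n. \tag{17}$$

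Define $q=-\sigma\langle R,Z\rangle$ and $q'=-\sigma\langle R',Z'\rangle$. Splitting off the multiples of $I$ in (16), we find

$$\Gamma^2=t'q+tq'+\sigma t'\langle R,Z'\rangle+\sigma t\langle R',Z\rangle+\sigma\langle R-R',Y'^\circ\Delta\rangle-\sigma\langle R',D\Delta\rangle.$$

Bound the last four terms by (5), (15) and (17). Since $\sigma n\ge1$, this gives

$$|\Gamma^2-t'q-tq'|\lesssim\sigma n(\Gamma+\sigma n). \tag{18}$$

**Bounds on $q$.** Since $LI=-\sigma Z$, (8), (9) and Lemma 4.1 give

$$q=\operatorname{tr}H=\operatorname{tr}\Lambda+\|R\|^2/n\gtrsim n. \tag{19}$$

On the other hand, (15) gives

$$q=-\sigma\langle R-R',Z\rangle-\sigma\langle R',Z\rangle\lesssim\sigma\sqrt n\,(\Gamma+1). \tag{20}$$

The same statements hold for $q'$.

**Lower bound on $t$.** By (19) and (20), $\Gamma+\sigma n\gtrsim\sqrt n/\sigma$. Hence
$$\sigma n\lesssim\sigma^2\sqrt n\,(\Gamma+\sigma n)\le(\log n)^{-2c_2}(\Gamma+\sigma n).$$
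None of the implicit logarithmic factors depends on $c_2$. For large $c_2$ we therefore have $\sigma n\le\Gamma$, and the left side of (18) is at most $\Gamma^2/2$. Thus

$$\Gamma\gtrsim\sqrt n/\sigma,\qquad\Gamma^2\le2(t'q+tq'). \tag{21}$$

Inserting (20) gives $\Gamma\lesssim\sigma\sqrt n\,(t+t')$. So w.o.p. $t+t'\gtrsim\sigma^{-2}$.

For every deterministic $s$, conditional independence and Jensen's inequality give
$$\Pr(t\le s)^2\le\mathbb E\big[\Pr(t\le s\mid A)^2\big]\le\Pr(t+t'\le2s).$$
Hence w.o.p. $t\gtrsim\sigma^{-2}$, and the same holds for $t'$.

**Upper bound on $t$.** Increase $c_2$ if necessary, so that this lower bound exceeds the row bound of part (A). Then every diagonal entry of $Y$ and $Y'$ is positive. By (9), $\operatorname{tr}\Lambda=\operatorname{tr}\Lambda'=0$, so (19) and (8) give $q,q'\le Cn$. Now (17) and (21) imply
$$\sigma^2n(t+t')^2\lesssim\Gamma^2\le Cn(t+t').$$
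Therefore $t\lesssim\sigma^{-2}$. □

## 5 Simplex Relaxation

Araya and Tyagi [5] proposed replacing the row and column constraints in (2) by a single constraint on the total mass.

**Theorem 5.1.** *Corollary 3.2 and Theorems 3.3 and 3.4 also hold when $\hat X$ minimizes $\|AX-XB\|$ over $\{X\ge0:\sum_{ij}X_{ij}=n\}$.*

*Proof.* The proof of Corollary 3.2 uses only nonnegativity, the total mass, and the feasibility of $I$ and $J/n$.

Condition (9) now holds with $u=v=\bar u\mathbf 1$, where $\bar u=\|R\|^2/(2n^2)$. Sections 4.1 and 4.3 apply without change.

In Section 4.2, construct $Y_*$ from the simplex minimizer for $(A_0,B_0)$, with the same scaling. The entries of $\tilde Y$ sum to $n^2$, so it is feasible. Only (13) needs a new argument. We now have
$$T=2\bar u_*\big(2(n-1)\xi+t_*-\mathbf 1^Tx-\mathbf 1^Ty-d\big),\qquad0\le\bar u_*\le C.$$
By (5), $d\le t+\|Y^\circ\|\lesssim n$. Hence $-T\lesssim\sqrt n\,\rho$, as required. □

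*Remark* 5.1. For this relaxation, [7] proves $\operatorname{tr}\hat X\ge n-o(n)$ when $\sigma\le n^{-1/2}/\operatorname{polylog}n$, and asks for a Frobenius norm guarantee. The bound $\|\hat X-\Pi\|^2\lesssim\sigma^2n^2$ provides one.

## 6 Appendix

Throughout this section $w=(\log n)^{-c}$ for a fixed $c\ge4$. The function $\chi:\mathbb R\to[0,1]$ is deterministic and $\ell$-Lipschitz, with $\ell\ge1$; it may depend on $n$. For independent standard Gaussian vectors $g,h\in\mathbb R^n$, put
$$\bar F(M)=\mathbb E\,\chi(g^TMh).$$

Theorem 3.1 follows from the next statement. It says that the entries of any traceless matrix that almost commutes with $A$ are distributed approximately like a Gaussian bilinear form.

**Theorem 6.1.** *W.o.p., for every traceless $D$ with $\|D\|=1$ and $\|[A,D]\|\le w^3$, there is a matrix $M$ with $\|M\|=1$ such that*

$$\Big|\frac1{n(n-1)}\sum_{i\ne j}\chi(nD_{ij})-\bar F(M)\Big|\le C\ell\,w^{1/6}\log^{3/2}n. \tag{22}$$

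### 6.1 Almost Commuting Matrices: Proof of Theorem 6.1

For the next two lemmas, fix a partition of $\{1,\dots,n\}$ into blocks of size at most $wn$. Let $\mathcal M$ be the set of matrices that are block diagonal for this partition and have Frobenius norm one.

**Lemma 6.2.** *Let $m=\lfloor w^{1/3}n\rfloor$, and let $G_1,G_2$ be independent $m\times n$ standard Gaussian matrices. Put*
$$F(M)=m^{-2}\sum_{ij}\chi\big((G_1MG_2^T)_{ij}\big).$$
*Then w.o.p. $\sup_{M\in\mathcal M}|F(M)-\bar F(M)|\le C\ell\,w^{1/6}\log^{3/2}n$.*

*Proof.* The event $\mathcal E=\{\|G_1\|_{op},\|G_2\|_{op}\le3\sqrt n\}$ holds w.o.p. On $\mathcal E$, both $F$ and $\bar F$ are $(9\ell n/m)$-Lipschitz in $M$.

Take a singular value decomposition block by block:
$$M=\sum_as_ax_ay_a^T,\qquad s_1\ge s_2\ge\cdots.$$
Each $x_a$ and each $y_a$ is supported in one block, and $s_a^2\le1/a$.

Replace the singular values below $1/n$ by zero, and round the others down to powers of $1-n^{-1/2}$. This moves $M$ by at most $2n^{-1/2}$, which has a negligible effect. The rounded sequence is determined by the multiplicities of $O(\sqrt n\log n)$ values. So there are at most $\exp(C\sqrt n\log^2n)$ such sequences.

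Let $r_k=\min(2^k-1,n)$, and let $\gamma_a,\gamma'_a$ be independent standard Gaussians. Define

$$\chi_k(z)=\mathbb E\,\chi\Big(z+\sum_{a>r_k}s_a\gamma_a\gamma_a'\Big),\qquad f_k=\frac1{m^2}\sum_{ij}\chi_k\Big(\sum_{a\le r_k}s_a(G_1x_a)_i(G_2y_a)_j\Big).$$

Then $f_0=\bar F(M)$, and $f_k=F(M)$ once $r_k=n$. Each $\chi_k$ is $\ell$-Lipschitz.

For fixed $M$, the vectors $G_1x_a$ and $G_2y_a$ are independent standard Gaussians. So $f_{k-1}$ is the conditional expectation of $f_k$ given the vectors with $a\le r_{k-1}$. Collect the vectors with $r_{k-1}<a\le r_k$ into two matrices $U$ and $V$. For these indices, $s_a^2\le2^{1-k}$.

Given $V$ with $\|V\|_{op}\le3\sqrt n$, the function $f_k$ is Lipschitz in $U$ with constant $C\ell\,2^{-k/2}\sqrt n/m$. Its average over $U$ is Lipschitz in $V$ with the same bound, because $\mathbb E\|U\|_{op}\le2\sqrt n$. Applying Gaussian concentration twice gives

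$$\Pr\big(\{|f_k-f_{k-1}|>z\}\cap\mathcal E\big)\le4\exp\Big(-\frac{2^km^2z^2}{C\ell^2n}\Big). \tag{23}$$

This increment depends on $M$ only through its singular values and its first $r_k$ pairs of singular vectors. The admissible orthonormal families of these vectors have an $n^{-3}$-net, consisting of admissible families, of size at most
$$\big(n(Cn^3)^{wn}\big)^{2r_k}\le\exp(C2^kwn\log n).$$
Here distance means the largest Euclidean distance between corresponding vectors. On $\mathcal E$, passing to the net changes the increment by at most $\ell/n$.

Take $z=C'\ell\,(n/m)\sqrt{w\log n}$ with $C'$ large. Then (23) permits a union bound over the net, the rounded sequences and $k$. Summing the $O(\log n)$ increments proves the lemma. □

**Lemma 6.3.** *Let $O$ be a Haar orthogonal matrix. W.o.p., for every traceless $M\in\mathcal M$, the diagonal $z\in\mathbb R^n$ of $D=OMO^T$ satisfies $\|z\|^2\le C\sqrt w\log n$.*

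*Proof.* Let $P_k$ project onto the span of the columns of $O$ in block $k$. Put $S_{ij}=\sum_k(P_k)_{ij}^2$. Since $D=\sum_kP_kDP_k$,

$$\|z\|^4=\Big\langle D,\sum_kP_k\operatorname{diag}(z)P_k\Big\rangle^2\le z^TSz. \tag{24}$$

Let $o_i$ be row $i$ of $O$, and let $p_k$ be its squared norm on block $k$. Then $\sum_kp_k=1$, and w.o.p. $\max_kp_k\le2w$. Thus $S_{ii}=\sum_kp_k^2\le2w$.

Given $o_i$, another row $o_j$ can be generated by normalizing $h-\bar\gamma o_i$, where $h$ is standard Gaussian and $\bar\gamma=\langle h,o_i\rangle$. Therefore
$$S_{ij}=\frac{\sum_k(\sqrt{p_k}\,\gamma_k-p_k\bar\gamma)^2}{\|h-\bar\gamma o_i\|^2},$$
where the $\gamma_k$ are independent standard Gaussians.

W.o.p., Bernstein's inequality gives $\sum_kp_k\gamma_k^2=1+O(\sqrt w\log n)$. Also $\bar\gamma^2\sum_kp_k^2\le2w\log^2n$, and the denominator is $n+O(\sqrt n\log n)$. So $|S_{ij}-1/n|\le C\sqrt w\log n/n$ for all $i\ne j$.

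Summing along rows gives $\|S-J/n\|_{op}\le C\sqrt w\log n$. Since $\mathbf 1^Tz=0$, the claim follows from (24). □

*Proof of Theorem 6.1.* Write $A=O\operatorname{diag}(\lambda_a)O^T$ and condition on the eigenvalues. Cutting the line at $s+w\mathbb Z$ partitions their indices into blocks of size at most $wn$. As $s$ varies in $[0,w)$, at most $n+1$ partitions occur. We may therefore use Lemmas 6.2 and 6.3 for all of them at once.

**Reduction to block diagonal matrices.** Let $N=O^TDO$. A uniformly random $s$ separates $a$ from $b$ with probability at most $|\lambda_a-\lambda_b|/w$. Hence, for some $s$, the squared norm of $N$ outside the blocks is at most
$$w^{-1}\sum_{ab}|\lambda_a-\lambda_b|N_{ab}^2\le w^{-1}\|[A,D]\|\,\|D\|\le w^2.$$
Delete these entries and normalize. The resulting $M\in\mathcal M$ is traceless, and $\|D-OMO^T\|\le2w$. This changes the average in (22) by at most $C\ell w$. So we may assume $D=OMO^T$.

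**Comparison with Gaussian matrices.** Fix disjoint index sets $T_1,T_2$ of size $m$, and let $T=T_1\cup T_2$. Let $O_T$ consist of the corresponding rows of $O$. Let $\Theta$ be an independent $2m\times2m$ Wishart matrix with $n$ degrees of freedom.

By the polar decomposition, $\Theta^{1/2}O_T$ is a standard Gaussian matrix. Call its two halves $G_1,G_2$. Then $G_1MG_2^T$ is the $T_1\times T_2$ block of $\Theta^{1/2}D_{TT}\Theta^{1/2}$. W.o.p. $\|(\Theta/n)^{1/2}-I\|_{op}\le C\sqrt{m/n}$, and so
$$\|G_1MG_2^T-nD_{T_1T_2}\|\le C\sqrt{mn}\,\|D_{TT}\|.$$
By Lemma 6.2, w.o.p. the following holds for all $M\in\mathcal M$:

$$\Big|\frac1{m^2}\sum_{T_1\times T_2}\chi(nD_{ij})-\bar F(M)\Big|\le C\ell\Big(w^{1/6}\log^{3/2}n+\sqrt{n/m}\,\|D_{TT}\|\Big). \tag{25}$$

By Markov's inequality, w.o.p. this uniform statement holds for all but a fraction $1/n$ of the pairs $(T_1,T_2)$.

Now average over all pairs. The exceptional pairs contribute at most $1/n$, and the sum on the left of (25) averages to the sum in (22). The average of $\|D_{TT}\|^2$ is at most $(2m/n)^2+(2m/n)\|z\|^2$, where $z$ is the diagonal of $D$. By Lemma 6.3, the last term of (25) therefore averages to at most $C\ell(w^{1/6}+w^{1/4}\log^{1/2}n)$. This proves (22). □

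### 6.2 Stability: Proof of Theorem 3.1

Let $\|M\|=1$, with singular values $s_a$. The variable $g^TMh$ has the law of $\gamma\|Mh\|$, where $\gamma$ is an independent standard Gaussian. In particular it is symmetric. For $\eta>0$,
$$\Pr(\|Mh\|^2\le\eta)\le e\,\mathbb E e^{-\|Mh\|^2/\eta}=e\prod_a(1+2s_a^2/\eta)^{-1/2}\le e\sqrt{\eta/2}.$$
Adding $\Pr(|\gamma|\le\sqrt\eta)$ gives

$$\Pr(|g^TMh|\le\eta)\le3\sqrt\eta. \tag{26}$$

**The case $p=p'=0$.** Put $\delta=0$ in part (A), and $\delta=n^{-1}\sum_\Omega|D_{ij}|$ in part (B). We claim that w.o.p., for some power $K$ of $\log n$,

$$\|D\|\le K\big(\|[A,D]\|+\delta\big). \tag{27}$$

By homogeneity we may take $\|D\|=1$. We will choose $K\ge w^{-3}$, so we may also assume $\|[A,D]\|\le w^3$. Then Theorem 6.1 applies.

For (A), let $\chi$ equal 1 on $(-\infty,-1/36]$, equal 0 on $[0,\infty)$, and be linear in between. By (26) and symmetry, $\bar F(M)\ge1/4$. The average in (22) is zero. For $w=(\log n)^{-10}$ this contradicts (22), so the case cannot occur.

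For (B), let $\vartheta=(\log n)^{-c}$, with $c$ as in Theorem 3.1, and put $\eta=\vartheta^2/288$. Let $\chi$ equal 1 on $[-\eta,\eta]$, vanish outside $[-2\eta,2\eta]$, and be $1/\eta$-Lipschitz. By (26), $\bar F(M)\le\vartheta/4$.

Choose $w$ so that the error in (22) is at most $\vartheta/4$. Then at most $\vartheta n^2/2$ off-diagonal entries satisfy $|D_{ij}|\le\eta/n$. Every admissible $\Omega$ therefore has $\delta\ge\vartheta\eta/2$. This proves (27).

**General $p,p'$.** Let $\varepsilon$ be the reciprocal of a power of $\log n$, chosen below. Let $\mathcal P$ be the orthogonal projection on matrices that, in the eigenbasis of $A$, keeps the entries with $|\lambda_a-\lambda_b|\le\varepsilon$. Then
$$\|\mathcal P[A,D]\|\le\varepsilon\|D\|.$$

Cover $[-3,3]$ by at most $7/\varepsilon$ disjoint intervals of length $\varepsilon$. By Cauchy–Schwarz, $\mathcal P$ keeps at least $\varepsilon n^2/7$ positions. Given $A$, the matrices $\mathcal PZ$ and $\mathcal PZ'$ are thus independent isotropic Gaussian vectors in a space of dimension at least $\varepsilon n^2/14$, with variance $2/n$ per coordinate.

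So w.o.p., for all $p,p'$,
$$\sqrt{\varepsilon n}\,(|p|+|p'|)\le C\|\mathcal P(pZ+p'Z')\|.$$
Since $pZ+p'Z'=[A,D]-E$, this gives

$$\sqrt n\,(|p|+|p'|)\le C\varepsilon^{-1/2}\|E\|+C\varepsilon^{1/2}\|D\|. \tag{28}$$

Finally, $\|[A,D]\|\le\|E\|+3\sqrt n\,(|p|+|p'|)$. Insert this and (28) into (27), and choose $\varepsilon$ so that the resulting coefficient $CK\varepsilon^{1/2}$ of $\|D\|$ is at most $1/2$. We obtain $\|D\|\lesssim\|E\|+\delta$. Inequality (28) then gives the same bound for $\sqrt n\,(|p|+|p'|)$. □

## References

[1] V. Saligrama and M. Zhao. Thresholded basis pursuit: An LP algorithm for achieving optimal support recovery for sparse and approximately sparse signals from noisy random measurements. arXiv preprint, 2008.

[2] Y. Aflalo, A. Bronstein and R. Kimmel. On convex relaxation of graph isomorphism. *Proc. Natl. Acad. Sci. USA*, 2015.

[3] V. Lyzinski, D. Fishkind, M. Fiori, J. Vogelstein, C. Priebe and G. Sapiro. Graph matching: Relax at your own risk. *IEEE Trans. Pattern Anal. Mach. Intell.*, 2016.

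[4] Z. Fan, C. Mao, Y. Wu and J. Xu. Spectral graph matching and regularized quadratic relaxations I. *Found. Comput. Math.*, 2023.

[5] E. Araya and H. Tyagi. Graph matching via convex relaxation to the simplex. *Foundations of Data Science*, 2024.

[6] S. M. Varma, I. Waldspurger and L. Massoulié. Graph alignment via Birkhoff relaxation. arXiv preprint, 2025.

[7] L. Massoulié, S. M. Varma, L. Vassaux and I. Waldspurger. Phase transition in convex relaxations for graph alignment. arXiv:2606.15581, 2026.

[8] L. Ganassali. Sharp threshold for alignment of graph databases with Gaussian weights. *Mathematical and Scientific Machine Learning*, 2022.

[9] Y. Wu, J. Xu and S. H. Yu. Settling the sharp reconstruction thresholds of random graph matching. *IEEE Trans. Inform. Theory*, 2022.

[10] J. Ding, Z. Ma, Y. Wu and J. Xu. Efficient random graph matching via degree profiles. *Probab. Theory Related Fields*, 2021.

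[11] J. Ding and Z. Li. A polynomial time iterative algorithm for matching Gaussian matrices with non-vanishing correlation. arXiv preprint, 2022.

[12] N. El Karoui, D. Bean, P. Bickel, C. Lim and B. Yu. On robust regression with high-dimensional predictors. *Proc. Natl. Acad. Sci. USA*, 2013.

[13] Y. Zhong and N. Boumal. Near-optimal bounds for phase synchronization. *SIAM J. Optim.*, 2018.

[14] V. Koltchinskii and S. Mendelson. Bounding the smallest singular value of a random matrix without concentration. *Int. Math. Res. Not.*, 2015.

[15] L. Erdős, H.-T. Yau and J. Yin. Rigidity of eigenvalues of generalized Wigner matrices. *Adv. Math.*, 2012.

[16] R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.
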